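\documentclass[]{spie}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}

\title{Spin-glass order at every temperature in growing scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the antiferromagnetic (AF) Ising model on the Barab\'asi--Albert network with tunable clustering have indicated a spin-glass transition at a finite temperature, $T_c\approx4$. We prove that the critical temperature is infinite. For every number $m\ge2$ of links per new node and every clustering probability $\theta<1$, the overlap $q$ of two replicas stays bounded away from zero at each fixed temperature $T$, uniformly in the number of nodes $N$. For $\theta=0$ we also determine its size to leading exponential order. As $N$ and $T$ tend to infinity in any manner, the mean of $q^2$ is $\exp(-(1+o(1))\min\{\lambda T^2,\log N\})$, where $\lambda=\log\frac{m+1}{m-1}$. A finite network therefore has a crossover at $T_N=\sqrt{\log N/\lambda}$. The same exponent governs the gap between the quenched and annealed free energies.
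\end{abstract}

\section{INTRODUCTION}
\label{sect:intro}

In many biological, social and technological networks the number of links at a node has a power law distribution \cite{Albert02}. Barab\'asi and Albert \cite{Barabasi99} obtained such {\em scale-free networks} (SFN) from growth and preferential attachment, and Holme and Kim \cite{Holme02} added a rule that produces the high clustering seen in real data. The rare nodes of very large degree, or hubs, can change the cooperative behaviour of a system placed on the network \cite{Dorogovtsev08}. Because they are rare, their full effect may appear only at sizes that simulations cannot reach.

Bartolozzi, Leinweber, Surungan, Thomas and Williams \cite{Source} simulated the antiferromagnetic (AF) Ising model on the Holme--Kim network with up to $8192$ nodes. From the overlap of two replicas they inferred a transition from a paramagnet to a spin glass (SG) at $T_c=4.0(1)$. We show that the paramagnetic phase does not survive the thermodynamic limit: their order parameter is positive at every temperature. For the network without triad formation we find a sharp law for the overlap as a joint function of size and temperature. The law exhibits a crossover temperature that grows only like $\sqrt{\log N}$.

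The network is defined in Sec.~\ref{sf_net}. In Sec.~\ref{spin_glass} we prove SG order at all temperatures (Theorem~\ref{th:all}). In Sec.~\ref{scaling} we derive the sharp law (Theorem~\ref{th:sharp}) and its consequence for the free energy.

\section{The growing network with tunable clustering}
\label{sf_net}

Fix an integer $m\ge2$ and a clustering probability $0\le\theta<1$. The network $G_2$ has two nodes joined by $m$ links. Every link has two {\em ends}. We write $d_i(t)$ for the degree of node $i$ in $G_t$ and $D_t=2m(t-1)$ for the total degree. Node $t+1$ arrives with $m$ {\em stubs} and attaches them in turn to older nodes, their {\em targets}, by steps of two kinds.
\begin{itemize}
\item A preferential attachment (PA) step picks a uniform end among those at the nodes $1,\dots,t$, including the ends already placed there by node $t+1$. The target is the node at that end.
\item A triad formation (TF) step is {\em centred} at the target $i$ of the latest PA step. It picks a uniform end of $G_t$ at $i$, among those not picked by a TF step since that PA step. The target is the node at the opposite end.
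\end{itemize}
The first step of each node is a PA step. Each of the others is independently a TF step with probability $\theta$ and a PA step otherwise. As is usual in rigorous work \cite{Berger14,Oliveira}, parallel links are allowed. The simulations \cite{Source,Bartolozzi06} used $m=5$ and $\theta=0.9$.

Throughout, $\E$ is the average over networks. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $N$ or $T$.

\begin{lemma}\label{lem:deg}
Given $G_t$, each stub of node $t+1$ has target $i$ with probability $d_i(t)/D_t$, and each step picks a prescribed end of $G_t$ with probability at most $1/D_t$. Moreover $\E\,|\log(d_i(t)\sqrt{i/t})|\le C$ for all $t\ge\max\{i,2\}$.
\end{lemma}

\begin{pf}
Fix the kinds of the steps and use induction. If the first $j$ targets have the stated law, a PA step that follows them has target $i$ with probability $(d_i+jd_i/D_t)/(D_t+j)=d_i/D_t$. By symmetry, the end picked by a TF step is uniform among those at its centre. It is therefore uniform among all ends of $G_t$, and so is the opposite end. This proves the first sentence.

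The degree $d=d_i(t)\ge m$ thus has an increment $j\in[0,m]$ with conditional mean $d/(2(t-1))$. Hence $\E\,d_i(t)\le C\sqrt{t/i}$. From $1/(d+j)\le1/d-j/(2d^2)$ we get $\E[1/d_i(t)]\le C(i/t)^{1/4}$. From $\log(1+j/d)\ge(j/d)(1-m/d)$ we then get $\E\log d_i(t)\ge\frac12\log(t/i)-C$. Finally, $|\log x|\le2x-\log x$ for $x>0$.
\end{pf}

For $\theta=0$ we have the sequential Barab\'asi--Albert model, which has the following representation (Berger, Borgs, Chayes and Saberi \cite{Berger14}, Theorem 2.1). Let $\psi_1=1$, and let $\psi_j$, $j\ge2$, be independent Beta$(m,(2j-3)m)$ variables. Given $\psi$, the targets of all stubs are independent, and a stub of node $v$ has target $u<v$ with probability
\begin{equation}\label{polya}
\psi_u\prod_{u<i<v}(1-\psi_i).
\end{equation}

\section{Spin-glass order of the Antiferromagnetic Ising model at every temperature}
\label{spin_glass}

For couplings of random sign on static SFNs, the replica calculation of Kim, Rodgers, Kahng and Kim \cite{Kim05} gives $T_c=\infty$ when the degree exponent is at most $3$. The Bethe approximation likewise ties $T_c$ to the branching of the network \cite{Mooij04,Dorogovtsev08}. For purely AF couplings, however, the simulations reported a finite $T_c$ and presented this as a difference between the two models \cite{Bartolozzi06}. Herrero \cite{Herrero09} later found $T_c=4.8(2)$ on uncorrelated networks with exponent $3$ and minimum degree $5$. He raised the possibility of order at all temperatures for smaller exponents.

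On the rigorous side, Coja-Oghlan, Loick, Mezei and Sorkin \cite{Coja22} located the AF transition on random regular graphs at the Kesten--Stigum bound. On preferential attachment networks, the critical points of percolation \cite{Hazra23} and of the ferromagnet \cite{Hofstad25} are known. Those analyses use monotonicity and a tree-like local structure. The AF model has no such monotonicity, and triad formation destroys the tree-like structure. We know of no earlier proof of SG order on these networks, even for $\theta=0$.

\subsection{Model and Method}

Each node of $G_N$ carries a spin $s_i=\pm1$, and the Hamiltonian is $H=\sum_{\text{links }ij}s_is_j$. We put $\beta=1/T$ and $\tau=\tanh\beta$, so that the Gibbs weight is proportional to $\prod_{\text{links }ij}(1-\tau s_is_j)$. Brackets $\av{\cdot}$ denote the thermal average over independent replicas $s^1,s^2$ on the same network. The order parameter is the overlap
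\[
q=\frac1N\sum_is_i^1s_i^2 .
\]
For weights $z_i\ge0$ let $R_z=\sum_iz_is_i^1s_i^2$. For integer $r\ge1$,
\begin{equation}\label{mono}
\av{R_z^r}=\sum_{i_1,\dots,i_r}z_{i_1}\cdots z_{i_r}\av{s_{i_1}\cdots s_{i_r}}^2 ,
\end{equation}
which increases with each $z_i$. The diagonal terms show that $\av{q^2}\ge1/N$.

\begin{theorem}\label{th:all}
Let $m\ge2$ and $0\le\theta<1$. There is $C=C(m,\theta)$ such that, for all $N\ge2$ and all $T>0$,
\[
\E\av{|q|}\ \ge\ \E\av{q^2}\ \ge\ \exp\big(-C(T^4+T^{-2})\big).
\]
In particular, the overlap does not vanish as $N\to\infty$ at any finite temperature.
\end{theorem}

The proof looks at paths of even length $k$ between hubs. If the overlap were small, each path would impose a correlation close to $\tau^k$ on its two ends. But the paths join the hubs at random, and when there are many of them no configuration of the hubs can satisfy so many demands. Playing a paramagnetic energy against a ground state bound is an idea familiar from the Sherrington--Kirkpatrick model \cite{ALR87}. Counting paths to reach the Kesten--Stigum bound is familiar from community detection \cite{Massoulie14,MNS18}.

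\subsection{A Criterion for Spin Glass Order}

We first treat a general random network on the nodes $1,\dots,N$. It consists of fixed links and of {\em free} stubs, at most $m$ per node. The free stub $a$ belongs to the node $v(a)$ and has a target $X_a<v(a)$ with law $p_a$. These targets are independent. A fixed set of nodes is called {\em good}. We put $w_i=i^{-1/2}$ for good $i$, $w_i=0$ otherwise, and $N'=\lfloor N/2\rfloor$. For some $2\le K\le N/2$ we assume the following.
\begin{itemize}
\item[(A)] $p_a(u)\le Kw_uw_{v(a)}$ for every free stub $a$ and every node $u$.
\item[(B)] At least $N/K$ nodes $u\le N'$ are good. At least $N/K$ nodes $v>N'$ own a free stub $a$ with $p_a(u)\ge w_u/(K\sqrt N)$ for all $u\le N'$.
\end{itemize}
Fix integers $1\le n<n_1<N$, an even $k\ge4$, and $L\ge\max\{2,\log(N/n)\}$. Let $\cH=\{1,\dots,n\}$ be the hubs and let $\cU=\{n_1+1,\dots,N\}$.

A possible link is a pair $e=(a,u)$, and it is {\em present} if $X_a=u$. A {\em bridge} is a sequence $\gamma=(v_0,e_1,v_1,\dots,e_k,v_k)$ in which $v_0,v_k\in\cH$, the nodes $v_1,\dots,v_{k-1}\in\cU$ are distinct, $e_j$ joins $v_{j-1}$ to $v_j$, and the $e_j$ use distinct free stubs. Let $P(\gamma)$ be the probability that all its links are present, and set
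\[
\cN=\sum_\gamma P(\gamma),\qquad\Lambda=(e^\beta kKL)^k .
\]

\begin{proposition}\label{prop}
There is $C_0=C_0(m)$ with the following property. If {\rm(A)} and {\rm(B)} hold, $n_1\ge\Lambda^{C_0}n$ and $\tau^{2k}\cN\ge100n$, then
\[
\E\av{q^2}\ge\Lambda^{-C_0}\,\tau^4\,n/N .
\]
\end{proposition}

\begin{pf}
Here $C$ depends only on $m$. Put $Y_G=\av{R_w^2}$, $Y=\E Y_G$ and $\eta=(Y/n)^{1/4}$.

{\em Step 1: three estimates.} First, deleting or moving one link changes the Gibbs probability of each configuration by a factor at most $e^{4\beta}$. If we condition on at most $k$ targets and delete one further link, the mean of $Y_G$ is therefore at most $\Lambda^CY$.

Second, let $F$ be a function of the spins with $|F|\le1$. Suppose $0\le z_i\le Kw_i/\sqrt n$ and $\sum_iz_i\le KL$. By Eq.~(\ref{mono}),
\[
\sum_iz_i\av{s_iF}^2=\av{R_zF(s^1)F(s^2)}\le K(Y_G/n)^{1/2}.
\]
The Cauchy--Schwarz inequality gives
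\begin{equation}\label{small}
\sum_iz_i\,|\av{s_iF}|\le KL\,(Y_G/n)^{1/4}.
\end{equation}
Taking $F$ to be the sign of $\sum_iz_is_i$ gives the same bound for $\av{|\sum_iz_is_i|}$. By (A), Eq.~(\ref{small}) applies to $z=p_a$ when $v(a)\in\cU$.

Third, let $z^{(0)}=z^{(k)}=w\mathbf 1_\cH/\sqrt n$, and let $z^{(j)}=w^2\mathbf 1_\cU$ for $0<j<k$. These weights have total mass at most $L$, and Eq.~(\ref{small}) applies to them too. By (A),
\begin{equation}\label{prod}
P(\gamma)\le K^kn\prod_{j=0}^kz^{(j)}_{v_j}.
\end{equation}
At most $m^k$ bridges share a sequence of nodes, so $\cN\le\Lambda^Cn$.

{\em Step 2: the correlation along bridges.} Let $W$ be the sum of $s_{v_0}s_{v_k}$ over the present bridges. We show that
\begin{equation}\label{Wlow}
\E\av W\ge\tau^k\cN-\Lambda^Cn\eta .
\end{equation}
Let $a$ be a free stub of $v\in\cU$. Write $\av\cdot_a$ for the thermal average with $a$ deleted, and $\av\cdot_{a\to u}$ for that with $X_a=u$. The form of the Gibbs weight gives the cavity identity
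\begin{equation}\label{cavity}
\av F_{a\to u}=\av{F\,(1-\tau s_vs_u)}_a+\tau\av{s_vs_u}_a\av F_{a\to u}.
\end{equation}
Fix a bridge, and let $\E_j$ be the expectation given that $e_{j+1},\dots,e_k$ are present. Thus $\E_k=\E$. Let $a$ be the stub of $e_j$, whose target still has law $p_a$ under $\E_j$. For $|F|\le1$, Eq.~(\ref{cavity}) gives $|\av F_{a\to u}-\av F_a|\le|\av{s_us_vF}_a|+|\av{s_us_v}_a|$. We average over $u$ by Eq.~(\ref{small}) and use the first estimate of Step 1 with Jensen's inequality. This gives
\begin{equation}\label{readd}
\E_j|\av F-\av F_a|\le\Lambda^C\eta .
\end{equation}
Now put $F_j=s_{v_0}s_{v_k}\prod_{i=1}^j(1-\tau s_{v_{i-1}}s_{v_i})$, so that $|F_j|\le2^k$. By Eq.~(\ref{cavity}),
\[
\big|\E_{j-1}\av{F_{j-1}}-\E_j\av{F_j}_a\big|\le2^k\,\E_j|\av{s_{v_{j-1}}s_{v_j}}_a| .
\]
Equation~(\ref{readd}) removes both subscripts $a$ at a cost $\Lambda^C\eta$. Summing over $j$,
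\begin{equation}\label{tele}
\big|\E_0\av{s_{v_0}s_{v_k}}-\E\av{F_k}\big|\le\Lambda^C\eta+2^k\sum_{j=1}^k\E_j|\av{s_{v_{j-1}}s_{v_j}}| .
\end{equation}
Expand the product in $F_k$. The term that uses all $k$ factors equals $\tau^k$. In every other term some position $j$ occurs an odd number of times. Such a term has the form $s_{v_j}F$, where $|F|\le1$ and $F$ involves only the other positions.

Multiply by $P(\gamma)$ and sum over $\gamma$. In the error terms we use Eq.~(\ref{prod}) and drop the requirement of distinct nodes. For a term $\av{s_{v_j}F}$ we sum first over $v_j$. For the $j$th term of Eq.~(\ref{tele}) we sum first over $v_{j-1}$, on which $\E_j$ does not depend. By Eq.~(\ref{small}) each of these sums is at most $\Lambda^C\eta$, and the remaining sums give $\Lambda^Cn$. This proves Eq.~(\ref{Wlow}).

{\em Step 3: frustration of the hubs.} Condition on which free stubs of $\cU$ land in $\cH$, and on all other targets. The targets of these stubs remain independent, with laws $p_a(\cdot\,|\cH)$. Let $A_{ab}$ count the present bridges whose first and last stubs are $a$ and $b$. The matrix $A$ is now fixed, symmetric and zero on the diagonal. We have $W=\sum_{a,b}A_{ab}s_{X_a}s_{X_b}$. For fixed spins its conditional mean is
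\[
\bar W=\sum_{a,b}A_{ab}\mu_a\mu_b,\qquad\mu_a=\sum_{u\in\cH}p_a(u|\cH)\,s_u .
\]
Changing $X_a$ changes $W$ by at most $4A_a$, where $A_a=\sum_bA_{ab}$. By the bounded differences inequality \cite{McDiarmid89}, the conditional mean of $e^{x(W-\bar W)}$ is at most $\exp(2x^2\sum_aA_a^2)$ for each $x>0$. The hubs have $2^n$ configurations, so
\begin{equation}\label{max}
\E\av{W-\bar W}\le\E\max_s(W-\bar W)\le3\Big(n\,\E\sum_aA_a^2\Big)^{1/2}.
\end{equation}

The sum $\sum_aA_a^2$ counts ordered pairs of present bridges with the same first link. Identical pairs contribute $\cN$ on average. The union of two different bridges has at most three links into $\cH$. Each of its nodes in $\cU$ has degree at least two, and the node where the bridges first part has degree at least three. There are at most $\Lambda^C$ patterns of coincidences and stub choices. We have
\[
\sum_\cH w_i\le2\sqrt n,\qquad\sum_\cU w_i^2\le L,\qquad\sum_\cU w_i^3\le L/\sqrt{n_1}.
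\]
By (A), such pairs contribute at most $\Lambda^Cn^{3/2}n_1^{-1/2}$ on average. For large $C_0$ this is at most $n\le\cN$. The right side of Eq.~(\ref{max}) is therefore at most $3\sqrt{2n\cN}\le\tau^k\cN/2$.

It remains to bound $\bar W$. Let $a$ be the first stub of $\gamma$. By the first estimate of Step 1,
\[
\E\av{\bar W}\le\sum_\gamma P(\gamma)\,\E_0\av{|\mu_a|}\le\Lambda^C\sum_\gamma P(\gamma)\,\E\av{|\mu_a|}.
\]
Summing over $v_0$ turns $p_a(v_0)|\mu_a|$ into $|\sum_{u\in\cH}p_a(u)s_u|$. On $\cH$ we can write $p_a=\sqrt n\,w_{v_1}z$, with $z$ as in Eq.~(\ref{small}). Hence $\E\av{\bar W}\le\Lambda^Cn\eta$.

Comparing with Eq.~(\ref{Wlow}), we find $\Lambda^Cn\eta\ge\tau^k\cN/2\ge n$. That is,
\begin{equation}\label{Ylow}
Y\ge\Lambda^{-C}n .
\end{equation}

{\em Step 4: from the weighted overlap to $q$.} Let $\pi$ be the probability vector proportional to $w$ on $\{1,\dots,N'\}$. Put $\bar s=\sum_u\pi_us_u$, $\tilde s_u=s_u-\bar s$ and
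\[
\Gamma=\sum_{u,u'}\pi_u\pi_{u'}\av{\tilde s_u\tilde s_{u'}}^2=\Big\langle\Big(\sum_u\pi_u\tilde s^1_u\tilde s^2_u\Big)^2\Big\rangle .
\]
Take two nodes $v\ne v'$ with stubs $a,a'$ as in (B). Then $p_a,p_{a'}\ge\pi/K^2$. A star will indicate that both stubs are deleted. If their targets are $u$ and $u'$, then
\[
|\av{s_vs_{v'}}|=\frac{|\av{(s_v-\tau s_u)(s_{v'}-\tau s_{u'})}_*|}{\av{(1-\tau s_vs_u)(1-\tau s_{v'}s_{u'})}_*}\ge\tfrac14\,|\av{(s_v-\tau s_u)(s_{v'}-\tau s_{u'})}_*| .
\]
Centring a function of $(u,u')$ in each variable is an orthogonal projection in $L^2(\pi\otimes\pi)$. It sends the last bracket to $\tau^2\av{\tilde s_u\tilde s_{u'}}_*$. Thus $\E\av{s_vs_{v'}}^2\ge\tau^4\,\E\Gamma_*/(16K^4)$. The second form of $\Gamma$ shows that $\Gamma_*\ge\Lambda^{-C}\Gamma$. Summing over $v,v'$ gives
\begin{equation}\label{Gam}
\E\av{q^2}\ge\Lambda^{-C}\tau^4\,\E\Gamma .
\end{equation}
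Let $\nu$ be the uniform law on the good nodes $u\le N'$, so that $\nu\le K/N$ and $\nu\le2K\pi$. Since $\bar s=\sum_u\nu_us_u-\sum_u\nu_u\tilde s_u$, the Cauchy--Schwarz inequality gives $\av{\bar s^2}\le2K\av{q^2}^{1/2}+4K\Gamma^{1/2}$. Also $R_\pi=\sum_u\pi_u\tilde s^1_u\tilde s^2_u+\bar s^1\bar s^2$, so $\av{R_\pi^2}\le2\Gamma+2\av{\bar s^2}^2$. Finally $\sum_iw_i\le2\sqrt N$, and $w_i^2\le2/N$ for $i>N'$. Hence
\[
Y_G\le8N\av{R_\pi^2}+4N\av{q^2}\le CK^2N\big(\Gamma+\av{q^2}\big).
\]
Together with Eqs.~(\ref{Ylow}) and (\ref{Gam}), this proves the proposition.
\end{pf}

\subsection{The Influence of Clustering}

We now prove Theorem~\ref{th:all}. The task is to find many conditionally independent stubs in the clustered network. For a large constant $C_1$, put
\[
L=C_1(T^4+T^{-2}),\qquad k=2\lceil\sqrt L\,\rceil,\qquad n=\lceil Ne^{-L}\rceil,\qquad n_1=\lceil Ne^{-L/2}\rceil .
\]
The other constants below do not depend on $C_1$. We may assume $N>e^{2L}$, since otherwise the bound $\av{q^2}\ge1/N$ suffices.

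Call a stub of a node $v>N'$ {\em quiet} if three conditions hold:
\begin{itemize}
\item all steps of $v$ are PA steps;
\item the stub picks an end of $G_{N'}$;
\item neither end of the link it creates is picked later in the construction of $G_N$.
\end{itemize}
By Lemma~\ref{lem:deg}, the first two stubs of $v$ are both quiet with probability at least $(1-\theta)^{m-1}3^{-2}(1-4m/D_{N'})^N\ge c$. So there is $c_0>0$ such that, with probability at least $c_0$, at least $c_0N$ nodes own two quiet stubs.

The quiet stubs affect later TF steps through the degrees of their targets. To decouple them, attach a clock $x$ to each TF step made after time $N'$. Given the whole growth history, the clocks are independent and exponential, with rate equal to the number $r$ of ends available to the step. The pick and its clock then have joint density $r^{-1}\cdot re^{-rx}=e^{-rx}$. Let $\xi_u(v)$ be the sum of the clocks of the TF steps centred at $u$ and made by nodes younger than $v$. Put $\xi_u=\xi_u(N')$.

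Reveal $G_{N'}$, the kinds of all steps, the set of quiet stubs, the ends picked by all other steps, and the clocks. No step picks an end of a quiet link, so this record determines all other links and all centres. Every assignment of ends of $G_{N'}$ to the quiet stubs is compatible with the record. Its weight is proportional to $\prod e^{-rx}$, because the probabilities of the PA picks do not depend on it. A quiet stub with target $u$ raises $r$ by one in each later TF step centred at $u$. The weight therefore factorizes. Given the record, the quiet targets are independent, and the target of $a$ has law proportional to
\begin{equation}\label{quiet}
d_u(N')\,e^{-\xi_u(v(a))},\qquad u\le N' .
\end{equation}

Declare all nodes $v>N'$ good. Declare $u\le N'$ good if
\[
K_0^{-1}\le d_u(N')\sqrt{u/N}\le K_0\qquad\text{and}\qquad\xi_u\le K_0 .
\]
A TF step of node $t+1$ centred at $u$ has $r\ge d_u(t)/m$. Lemma~\ref{lem:deg} thus gives $\E\xi_u\le\sum_{t=N'}^Nm^2/D_t\le C$. By this bound and the last part of the lemma, we can fix $K_0$ so that each node is good with probability at least $1-c_0/12$.

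Consider three weights: $1$ on $\{1,\dots,N'\}$, $u^{-1/2}$ on $\cH$, and $1/u$ on $(n_1,N']$. For each of them, Markov's inequality shows that the good nodes carry at least half of the total with probability at least $1-c_0/6$. With probability at least $c_0/2$ this holds for all three weights, and $c_0N$ nodes own two quiet stubs. Fix a record with these properties.

The good nodes contribute at least $cN$ to the sum of Eq.~(\ref{quiet}) over $u$, and the whole sum is at most $mN$. Each quiet stub thus lands on a good node with probability at least $c$. Declare the stubs that do so free. Condition on the set of free stubs and on all other targets. The free targets remain independent, and
\[
c\,w_u/\sqrt N\le p_a(u)\le C\,w_u/\sqrt N,\qquad u\le N' .
\]
With probability at least $c$, at least $cN$ nodes own two free stubs. On this event (A) and (B) hold with a constant $K$.

Now count the bridges in which $v_1,v_3,\dots,v_{k-1}$ own two free stubs and $v_2,v_4,\dots,v_{k-2}$ are good nodes of $(n_1,N']$. Requiring distinct nodes removes at most $k$ terms from each sum, which is negligible. We obtain
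\[
\cN\ge\Big(\frac c{\sqrt N}\Big)^k(cN)^{k/2}\,(c\sqrt n)^2\,(cL)^{k/2-1}\ge\frac nL\,(c_1L)^{k/2}
\]
for a constant $c_1>0$. We have $1/\tau\le1+T$ and $\beta\le\sqrt{L/C_1}$. For large $C_1$ it follows that
\[
c_1L\tau^4\ge2,\qquad2^{k/2}\ge100L,\qquad\Lambda^{C_0}\le e^{L/4}\le n_1/n .
\]
So Proposition~\ref{prop} applies on an event of probability at least $c$. It gives $\E\av{q^2}\ge c\,\tau^4e^{-5L/4}\ge e^{-2L}$. Since $|q|\ge q^2$, Theorem~\ref{th:all} follows. \hfill$\square$

\section{Finite-size scaling of the overlap on the Barab\'asi--Albert network}
\label{scaling}

A much more precise result holds for $\theta=0$, which we assume throughout this section. Let
\[
\lambda=\log\frac{m+1}{m-1},\qquad\Psi=\min\{\lambda T^2,\ \log N\}.
\]

\begin{theorem}\label{th:sharp}
Let $m\ge2$, $\theta=0$ and $1\le r\le4$. As $\min\{N,T\}\to\infty$,
\[
\E\av{|q|^r}=\exp\big(-(r/2+o(1))\,\Psi\big).
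\]
\end{theorem}

In particular, put $T_N=\sqrt{\log N/\lambda}$ and fix $x>0$. At $T=xT_N$ the SG susceptibility satisfies
\begin{equation}\label{chi}
N\,\E\av{q^2}=N^{\max\{1-x^2,\,0\}+o(1)} .
\end{equation}

The constant $\lambda$ was found by Riordan \cite{Riordan05} in percolation on the closely related LCD model. There the giant component has density $\exp(-(\lambda+o(1))/(2p))$ for small retention probability $p$. Theorem~\ref{th:sharp} shows that the overlap obeys the same law with $p=\tau^2$. We do not use the percolation result.

We prove a lower bound for $r=2$ and an upper bound for $r=4$. They imply the theorem, since $L^r$ norms increase with $r$ and H\"older's inequality gives $\E\av{q^2}\le(\E\av{|q|})^{2/3}(\E\av{q^4})^{1/3}$.

\subsection{Lower Bound from Counting Bridges}

Fix $0<\varepsilon<1$, and choose $0<\delta<0.1$ with $(1-\delta)^3(1+\varepsilon)>1$. Constants may now depend on $\varepsilon$. Put
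\[
\ell=(1+\varepsilon)\lambda/\tau^2,\qquad L=(1+\varepsilon)\ell,\qquad k=2\lceil\sqrt L\,\rceil,\qquad n=\lceil Ne^{-L}\rceil,\qquad n_1=\lceil Ne^{-\ell}\rceil .
\]
If $N\le e^{(1+\varepsilon)L}$, then $\av{q^2}\ge1/N\ge\exp(-((1+\varepsilon)^3+o(1))\Psi)$. We may thus assume $N>e^{(1+\varepsilon)L}$, so that $n\ge e^{\varepsilon L}$ and $\Psi=\lambda T^2$. For constant $K$ we have $\Lambda=e^{o(L)}$. Hence $\Lambda^C\le\min\{n,n_1/n\}$ for any fixed $C$ and large $T$.

Use the representation (\ref{polya}) and put $\zeta_j=j\psi_j$. As $j\to\infty$, the law and the moments of $2m\zeta_j$ converge to those of a Gamma$(m,1)$ variable. Declare $j$ good if $j>n/2$ and $K_0^{-1}\le\zeta_j\le K_0$. Choose $K_0$ so that, for large $T$ and all $j>n/2$,
\begin{equation}\label{moments}
\Pr(j\text{ good})\ge1-\delta,\qquad\E[\zeta_j;\,j\text{ good}]\ge\frac{1-\delta}2,\qquad\E[\zeta_j^2;\,j\text{ good}]\ge(1-\delta)\frac{m+1}{4m}.
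\end{equation}

Let $\Omega_0$ be the event that both of the following hold.
\begin{itemize}
\item For all $n/2<u<v\le N$, the probability (\ref{polya}) lies between $(1-\delta)\zeta_u/\sqrt{uv}$ and $(1+\delta)\zeta_u/\sqrt{uv}$.
\item For all $n<v\le N$, at least $v/4$ nodes of $(v/2,v)$ are good.
\end{itemize}
The independent variables $\log(1-\psi_i)$ have mean $-1/(2i)+O(i^{-2})$ and variance $O(i^{-2})$. By Kolmogorov's maximal inequality for the first item and Hoeffding's inequality for the second, $\Pr(\Omega_0^c)\le C/n$.

Declare a stub free if it belongs to a good node $v>n$ and has a good target. Condition on $\psi$, on the set of free stubs and on all other targets. On $\Omega_0$, each stub of a good node $v>n$ is free with probability at least $1/(8K_0)$ given $\psi$. Thus (A) holds on $\Omega_0$ with a constant $K$. By Hoeffding's inequality, (B) also holds on an event $\Omega\subset\Omega_0$ with $\Pr(\Omega^c)\le C/n$.

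Consider the paths that have the shape of a bridge, use any stubs, pass only through good nodes, and have $v_0\ne v_k$. Let $\cN^*$ be the sum over these paths of $\prod\zeta_u/\sqrt{uv}$, the product running over links from $v$ to an older node $u$. On $\Omega_0$ we have $\E[\cN|\psi]\ge(1-\delta)^k\cN^*$ and $\cN\le\Lambda^Cn$. The bound $\cN^*\le\Lambda^Cn$ always holds. Therefore
\begin{equation}\label{NN}
\E[\cN;\Omega]\ge(1-\delta)^k\,\E\cN^*-\Lambda^C .
\end{equation}

The mean of each term of $\cN^*$ factorizes over its nodes. The two hubs together give at least $cn$ after summation. By Eq.~(\ref{moments}), and counting the choices of stubs, an inner node $v$ gives at least $(1-\delta)/v$ times
\[
m(m-1),\qquad\frac m2,\qquad\frac{m+1}{4m},
\]
according as it has two, one or no older neighbours on the path. The path begins and ends at hubs, so there is exactly one more node of the first type than of the third. We may thus replace these factors by $(m-1)/2$, $m/2$ and $(m+1)/2$, which only loses an overall factor $2m$.

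Give an inner node the sign $+$ if it is reached from an older node, and $-$ otherwise. Use the coordinate $y=\frac\lambda{2\ell}\log(ve^\ell/N)\in[0,\lambda/2]$, and define
\[
\phi_+(y)=(m-1)e^y+(m+1)e^{-y},\qquad\phi_-(y)=(m+1)(e^y+e^{-y}).
\]
Since $e^\lambda=(m+1)/(m-1)$, we have
\[
\int_y^{\lambda/2}\phi_+=(m+1)e^{-y}-(m-1)e^y,\qquad\int_0^y\phi_-=(m+1)(e^y-e^{-y}).
\]
It follows that
\begin{equation}\label{eigen}
m\int_y^{\lambda/2}\phi_++(m-1)\int_0^y\phi_-=\phi_+(y),\qquad(m+1)\int_y^{\lambda/2}\phi_++m\int_0^y\phi_-=\phi_-(y).
\end{equation}

A sum of $\phi_\pm/v$ over an interval of $\cU$, with at most $k$ nodes omitted, equals $2\ell/\lambda$ times the corresponding integral, up to $O(k/n_1)$. The functions $\phi_\pm$ lie between two positive constants. Insert $\phi_\pm$ at the last inner node, and sum over $v_{k-1},v_{k-2},\dots,v_2$ in turn. By Eq.~(\ref{eigen}), each summation reproduces $\phi_\pm$ at the preceding node, with a factor at least $(1-\delta)\ell/\lambda$. Hence
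\[
\E\cN^*\ge c\,n\,\ell^{-2}\big((1-\delta)^2\ell/\lambda\big)^k .
\]

Now $\tau^2\ell/\lambda=1+\varepsilon$. By Eq.~(\ref{NN}) and the choice of $\delta$, we get $\tau^{2k}\E[\cN;\Omega]\ge200n$ for large $T$. Since $\cN\le\Lambda^Cn$ on $\Omega$, the hypotheses of Proposition~\ref{prop} hold with probability at least $\Lambda^{-C}$. We conclude that $\E\av{q^2}\ge\Lambda^{-C}\tau^4e^{-L}=e^{-(1+o(1))L}$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{lower}
\E\av{q^2}\ge e^{-(1+o(1))\Psi}.
\end{equation}

\subsection{Upper Bound from the Growth Process}

We bound a second moment of the partition function that carries an exponential weight on the overlap, as is done at high temperature for mean field spin glasses \cite{Talagrand}. Here the weight has to evolve as the network grows.

For a pair of spins $x\in\{\pm1\}^2$ let $\chi(x)=(x^1,x^2,x^1x^2)$. Given $g,\kappa,M\in\mathbb R^3$ and $b>0$, put
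\[
f(M)=\sum_{r=1}^3\Big(\frac{\kappa_r}2M_r^2+\frac b4M_r^4\Big),\qquad\bp=\nabla f(M).
\]
Let $x$ be uniform. Let $y_1,\dots,y_m$ be independent of $x$ and of each other, with $\E\chi(y_j)=M$. The effect of one new node will be measured by
\[
\Phi=2m(f-\bp\cdot M)+\log\E\prod_{j=1}^me^{\bp\cdot(\chi(x)+\chi(y_j))}\Big(1+\sum_rg_r\chi_r(x)\chi_r(y_j)\Big).
\]

\begin{lemma}\label{lem:step}
Let $Q(\kappa,g)=(\kappa+g)\big((m+1)\kappa+(m-1)g\big)$. For every $\varepsilon>0$ there is $b>0$ such that, whenever all $|g_r|,|\kappa_r|\le b$,
\[
\Phi\le\frac m2\sum_r\big[Q(\kappa_r,g_r)+\varepsilon(\kappa_r^2+g_r^2)\big]M_r^2 .
\]
\end{lemma}

\begin{pf}
Put $\bh=(g_rM_r)_r$ and $S=\E e^{\bp\cdot\chi(y_1)}$. Both $|\bp|$ and $|\bh|$ are at most $Cb|M|$. Given $x$, each factor of the product has mean $S\,e^{\bp\cdot\chi(x)}(1+\bh'\cdot\chi(x))$, where $|\bh'-\bh|\le Cb|\bp|$.

The product of two different components of $\chi$ is the third component. Hence
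\[
\log S\le\bp\cdot M+\tfrac12|\bp|^2+C(b+|M|)|\bp|^2 .
\]
Under the uniform law the components of $\chi$ are centred and orthonormal. A second order expansion gives
\[
\log\E\,e^{m\bp\cdot\chi(x)}(1+\bh'\cdot\chi(x))^m\le\frac{m^2}2|\bp+\bh|^2-\frac m2|\bh|^2+Cb(|\bp|^2+|\bh|^2).
\]
Since $2f-\bp\cdot M=-\frac b2\sum_rM_r^4$, we obtain
\[
\Phi\le-\frac{mb}2\sum_rM_r^4+\frac m2\big[|\bp|^2-|\bh|^2+m|\bp+\bh|^2\big]+C(b+|M|)(|\bp|^2+|\bh|^2).
\]
Replacing $\bp$ by $(\kappa_rM_r)_r$ costs at most $Cb^2|M|^4$, and turns the square bracket into $\sum_rQ(\kappa_r,g_r)M_r^2$. For small $b$ we have $C(b+|M|)\le\varepsilon+C_\varepsilon|M|^2$. The last term is then at most $\varepsilon\sum_r(\kappa_r^2+g_r^2)M_r^2+C_\varepsilon b^2|M|^4$. For small $b$, the negative quartic term absorbs all the terms in $b^2|M|^4$.
\end{pf}

Fix $0<\lambda'<\lambda$; constants may now depend on $\lambda'$. Consider the Riccati equation
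\[
\omega'(\sigma)=\tfrac12(1+\varepsilon)\,Q(\omega(\sigma),1).
\]
Because
\[
\int_0^\infty\frac{2\,d\omega}{(\omega+1)((m+1)\omega+m-1)}=\lambda ,
\]
we can choose $\omega(0)>0$ and $0<\varepsilon\le1/(2m+2)$ so that the solution is finite on $[0,\lambda']$. It is increasing and convex. Take $b$ from Lemma~\ref{lem:step}, and set
\[
\rho=\max\Big\{\tau^2,\frac{\lambda'}{\log N}\Big\},\qquad\sigma_t=\rho\sum_{j=t}^{N-1}\frac1{j-1}.
\]
In this subsection $n$ is the least integer $n\ge2$ with $\sigma_n\le\lambda'$. Then $n\le CNe^{-\lambda'/\rho}$ and $\sum_{t=n}^{N-1}1/t\le\lambda'/\rho$. For $n\le t\le N$, let $f_t$ be the function $f$ with
\[
\kappa_1=\kappa_2=\frac{m\tau}{m+1},\qquad\kappa_3=\kappa_3(t)=\rho\,\omega(\sigma_t),
\]
and take $g=(-\tau,-\tau,\tau^2)$. All these numbers are at most $b$ in modulus when $N$ and $T$ are large. Define
\[
M(t)=\frac1{D_t}\sum_id_i(t)\,\chi(s_i^1,s_i^2),\qquad V_t=D_tf_t(M(t)),\qquad\hat Z_t=2^{-t}\sum_s\prod_{ij\in G_t}(1-\tau s_is_j).
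\]
The component $R_t=M_3(t)$ is the degree-weighted overlap, and $V_t\ge c\rho tR_t^2$. Thermal averages of quantities with index $t$ are taken on $G_t$. We claim that
\begin{equation}\label{second}
\E\big[\hat Z_t^2\av{e^{V_t}}\big]\le e^B,\qquad B=C(n+1/\rho),\qquad n\le t\le N .
\end{equation}

Give the nodes independent uniform pairs of spins, independently of the network. The left side of Eq.~(\ref{second}) is then $\E[\Pi_te^{V_t}]$, where $\Pi_t$ is the product over the links $ij$ of $G_t$ of
\[
(1-\tau s_i^1s_j^1)(1-\tau s_i^2s_j^2)=1+\sum_rg_r\,\chi_r(s^1_i,s^2_i)\,\chi_r(s^1_j,s^2_j).
\]
Let node $t+1$ have spins $x$, and let its targets have spins $y_1,\dots,y_m$. With $f=f_{t+1}$ and $M=M(t)$, Taylor's formula gives
\[
V_{t+1}=D_tf(M)+2m(f-\bp\cdot M)+\bp\cdot\sum_j(\chi(x)+\chi(y_j))+O(1/t).
\]
Up to total variation distance $O(1/t)$, the targets are independent with law $d_i(t)/D_t$. Given $G_t$ and its spins, the mean of $\Pi_{t+1}e^{V_{t+1}}$ is therefore at most $\Pi_t\exp(D_tf_{t+1}(M)+\Phi+C/t)$.

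Apply Lemma~\ref{lem:step}. For $r=1,2$ we have $Q(\kappa_r,g_r)=-\tau^2/(m+1)$, so these terms are nonpositive. For nonnegative arguments, $Q$ is increasing and $Q(\kappa,g)\ge\kappa^2+g^2$. Thus
\[
\Phi\le\frac m2(1+\varepsilon)\,Q(\kappa_3(t+1),\rho)\,M_3^2\le m(t-1)\big(\kappa_3(t)-\kappa_3(t+1)\big)M_3^2=D_t(f_t-f_{t+1})(M).
\]
The second inequality uses the Riccati equation and the convexity of $\omega$. So $\E[\Pi_te^{V_t}]$ grows by a factor at most $e^{C/t}$ at step $t$. At time $n$ it is at most $e^{Cn}$, and Eq.~(\ref{second}) follows.

To remove the factor $\hat Z_t^2$, we must show that $\hat Z_t$ is not too small. If $u_1,\dots,u_m$ are the targets of node $t+1$, summing over its spin gives
\begin{equation}\label{incr}
\frac{\hat Z_{t+1}}{\hat Z_t}=1+\Delta_t,\qquad\Delta_t=\sum_I\tau^{|I|}\Big\langle\prod_{j\in I}s_{u_j}\Big\rangle .
\end{equation}
Here $I$ runs over the nonempty subsets of $\{1,\dots,m\}$ of even size, and $|\Delta_t|\le1/2$ for large $T$. For independent targets, the bracket has mean $\av{M_1(t)^{|I|}}\ge0$ and mean square $\av{R_t^{|I|}}\le\av{R_t^2}$.

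Put $\Xi_t=\log\av{e^{V_t}}\ge c\rho t\av{R_t^2}$. We use $-\log(1+\Delta)\le-\Delta+\Delta^2$ and $|\log(1+\Delta)|\le2|\Delta|$. Given $G_t$, both the mean and the mean square of $-\log(1+\Delta_t)$ are then at most
\[
C\tau^4\av{R_t^2}+C/t\le C(\rho\,\Xi_t+1)/t .
\]
Let $S_t=C\sum_{j=n}^{t-1}(\rho\,\Xi_j+1)/j$. Then $-\log\hat Z_t$ is at most $Cn+S_t$ plus a martingale whose variance is at most $\E S_t$. Writing $\|\cdot\|$ for the $L^2$ norm over networks, we get
\begin{equation}\label{Zlow}
\|(-\log\hat Z_t)_+\|\le CB+C\rho\sum_{j=n}^{t-1}\|\Xi_j\|/j .
\end{equation}

By Eq.~(\ref{second}), $\Xi_t+2\log\hat Z_t$ exceeds $B+x$ with probability at most $e^{-x}$. Hence $\|\Xi_t\|$ also obeys the bound (\ref{Zlow}), with a larger $C$. Since $\rho\sum_{j=n}^{N-1}1/j\le\lambda'$, Gronwall's inequality gives
\begin{equation}\label{gron}
\|\Xi_t\|+\|(-\log\hat Z_t)_+\|\le CB,\qquad n\le t\le N .
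\end{equation}

The Gibbs probability that $V_N>\Xi_N+x$ is at most $e^{-x}$, so $\av{V_N^2}\le(\Xi_N+2)^2$. Since $d_i(N)/D_N\ge1/(2N)$, Eq.~(\ref{mono}) yields
\[
\E\av{q^4}\le16\,\E\av{R_N^4}\le C\Big(\frac B{\rho N}\Big)^2\le C\rho^{-4}e^{-2\lambda'/\rho}.
\]
Finally, $\rho\to0$ and $\lambda'/\rho\ge(\lambda'/\lambda)\Psi$. As $\lambda'<\lambda$ is arbitrary, $\E\av{q^4}\le e^{-(2-o(1))\Psi}$. With Eq.~(\ref{lower}), this proves Theorem~\ref{th:sharp}. \hfill$\square$

\subsection{The Free Energy}

On random regular graphs, the replica symmetry breaking transition is identified by a gap between the annealed and quenched free energies \cite{Coja22}. In the present model such a gap exists at arbitrarily high temperature.

\begin{corollary}\label{cor}
Let $\theta=0$, and let $Z_N$ be the partition function. As $N\to\infty$ at fixed $T$, the lower and upper limits of $N^{-1}(\log\E Z_N-\E\log Z_N)$ are both of the form $e^{-(\lambda+o(1))T^2}$, where $o(1)\to0$ as $T\to\infty$.
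\end{corollary}

\begin{pf}
The ratio $Z_N/\hat Z_N$ is not random, so we work with $\hat Z_N$. Let $T$ be large and put $y_t=-\E\log\hat Z_t$.

Repeat the proof of Eq.~(\ref{second}) from time $2$, with $g=(-\tau,0,0)$ and $\kappa=(m\tau/(m+1),0,0)$. Now $\Phi\le0$, and we get
\[
\E\big[\hat Z_t\av{e^{c\tau tM_1(t)^2}}\big]\le t^C .
\]
By Eq.~(\ref{incr}), $\E[\Delta_t|G_t]\ge-C\tau^2/t$. Together these bounds give $|\log\E\hat Z_N|\le C\log N$, so it suffices to estimate $y_N/N$. By Eq.~(\ref{gron}), $\limsup y_N/N\le Ce^{-\lambda'/\tau^2}$ for each $\lambda'<\lambda$ and large $T$. This is the upper bound.

For the lower bound, Jensen's inequality applied to the last display gives $c\tau t\,\E\av{M_1(t)^2}\le y_t+C\log t$. Consider Eq.~(\ref{incr}) with independent targets, given $G_t$. The mean of $\Delta_t$ is at most $C\tau^2\av{M_1(t)^2}$. The product of two terms with $|I|=2$ has nonnegative mean, because averaging over the targets they do not share leaves a square. The terms with $|I|\ge4$ have $L^2$ norm at most $C\tau^4\av{R_t^2}^{1/2}$. Hence the mean square of $\Delta_t$ is at least $\tau^4\av{R_t^2}/2$.

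By Eqs.~(\ref{mono}) and (\ref{lower}), $\E\av{R_t^2}\ge r_T=e^{-(\lambda+o(1))T^2}$ for all large $t$. Using $\log(1+\Delta)\le\Delta-\Delta^2/4$, we find for large $T$ and $t$ that
\[
y_{t+1}-y_t\ge c\tau^4r_T-(y_t+C\log t)/t .
\]
Multiplying by $t$ and summing gives $\liminf y_N/N\ge c\tau^4r_T/2$.
\end{pf}

\section{Discussions and Conclusions}

We have proved that the AF Ising model on the growing SFN has a nonvanishing overlap at every finite temperature, for all $m\ge2$ and all clustering probabilities $\theta<1$. This includes the simulated values $m=5$ and $\theta=0.9$. For the model defined in Sec.~\ref{sf_net}, a finite estimate such as $T_c=4.0(1)$ cannot be a thermodynamic critical point of the overlap.

For $\theta=0$, Theorem~\ref{th:sharp} shows how such an estimate can arise. Above $T_N=\sqrt{\log N/\lambda}$ the overlap has, to leading exponential order, the size $N^{-1/2}$ that it has for independent spins. Below $T_N$ the susceptibility (\ref{chi}) grows as a power of $N$. For $m=5$, the formula for $T_N$ gives about $4.1$ at $N=1024$ and $4.7$ at $N=8192$, and it reaches $8$ only near $N=2\times10^{11}$. These are values of an asymptotic formula without clustering, so they should not be read as a fit to the simulations. The constant also reflects the correlations created by growth. The Bethe estimate for an uncorrelated network with the same degree distribution, cut off at degree $\sqrt N$, would give $2/(m+1)$ in place of $\lambda$.

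Some questions remain open. For $\theta>0$ we have only a lower bound on the overlap, and we do not claim that the power $T^4$ is optimal. The case $\theta=1$ is not covered. We have used the overlap as the criterion of SG order, as the simulations did, and supported it for $\theta=0$ with the free energy gap. We have not determined the structure of the pure states, or whether a small magnetization accompanies the order.

\end{document}
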